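\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\textsc{OPT}}
\newcommand{\LP}{\textsc{LP}}
\newcommand{\Alg}{\text{Alg}}
\newcommand{\Rev}{\text{Revenue}}
\newcommand{\Util}{\text{Utility}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}

\title{Static Prices for Prophet Secretary Combinatorial Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The simplest way to run a combinatorial auction is to put one price on each item, never change it, and let the buyers take what they like. Feldman et al.~\cite{FGL15} show that such \emph{static prices} obtain half of the optimal expected welfare for XOS buyers in any arrival order. Ehsani et al.~\cite{EHKS18} reach $1-1/e$ in a uniformly random order, but they lower the prices over time or restrict what a buyer may purchase. We determine what static prices achieve in random order. For \emph{gross substitutes} valuations, which include bipartite matching, the optimal factor is $1-1/e$, as for a single item. For \emph{submodular} and XOS valuations it is $1/2$, so random order does not help at all. This holds even for i.i.d.\ coverage valuations that are arbitrarily close to additive. Finally, we show that XOS buyers admit an incentive-compatible $(1-1/e)$-approximation by item prices that depend only on which buyers have yet to arrive.

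Our main tool is to view the market at time $t$ as a random sample of the whole market. Under gross substitutes, this lets us control the entire trajectory of an item through one number, the probability that it is eventually sold.
\end{abstract}

\section{Introduction}

Suppose you sell one item to $n$ buyers whose values are drawn independently from known distributions. You write a price on the item and the first buyer who is willing to pay gets it. If an adversary orders the buyers, a good price earns half of the expected maximum value, and no online algorithm can guarantee more~\cite{KS77,SC84}. If the order is uniformly random, which is the \emph{prophet secretary} model of~\cite{EHLM17}, a good price earns a $1-1/e$ fraction, and no fixed price can guarantee more~\cite{CFHOV17,EHKS18}.

Now suppose you have many different items. Feldman, Gravin, and Lucier~\cite{FGL15} prove that the first result survives. For XOS\footnote{A valuation is XOS if it is a maximum of nonnegative additive functions. Every monotone submodular valuation is XOS.} buyers there are fixed item prices that earn half of the optimal welfare in every order. Their mechanism asks the buyers nothing and treats all of them alike. Does the second result survive as well?

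Ehsani, Hajiaghayi, Kesselheim, and Singla~\cite{EHKS18} give three $(1-1/e)$-approximations for random order, and each departs from this mechanism. For unit-demand buyers they use prices that fall over time. They also have a version with fixed prices, in which the seller learns the buyer's values and selects the one item she may buy. For XOS buyers, the prices fall and the seller selects the bundle, so the algorithm need not be incentive-compatible. The common difficulty is that a buyer who is free to choose moves to other items when her favorites are gone. To our knowledge, no guarantee above $1/2$ was known for the plain mechanism, even for unit-demand buyers.

\vspace{0.2cm}
\noindent\textbf{Static Pricing Prophet Secretary Problem (SPS):} \emph{There are $m$ items and $n$ buyers, whose valuations are independent draws from known distributions. The seller posts a price $p_j$ for every item $j$. The buyers then arrive in a uniformly random order, and each buys a set $S$ of unsold items that maximizes $v(S)-\sum_{j\in S}p_j$. The goal is to choose prices that maximize the expected sum of the buyers' values.}
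\vspace{0.2cm}

As in~\cite{EHKS18}, ties may be broken at random, which is needed already for one item. For our positive result the tie-breaking rule is \emph{stationary}. It maps a valuation and a set of unsold items to a distribution over the utility-maximizing bundles, and it is the same for all buyers and all times. A $c$-approximation means $\E[\Alg]\ge c\cdot\E[\OPT]$, where $\OPT$ is the maximum welfare for the realized valuations.

Our main result, proved in Section~\ref{sec:gs}, concerns gross substitutes valuations. This is the standard class for which Walrasian equilibria exist~\cite{KC82,GS99}. It contains the unit-demand, additive, and weighted matroid rank valuations.

\begin{restatable}{theorem}{GSthm}\label{thm:gs}
For gross substitutes buyers, there exist static prices and a stationary tie-breaking rule that give a $(1-1/e)$-approximation to SPS.
\end{restatable}

\noindent The factor is optimal, since it cannot be improved for one item and i.i.d.\ buyers~\cite[Section~5.2]{EHKS18}. Our guarantee also holds against the ex-ante relaxation.

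It is natural to expect the same for all submodular buyers, since fixed prices work for them in the adversarial model. In Section~\ref{sec:hard} we show that the entire benefit of random order disappears.

\begin{restatable}{theorem}{Hardthm}\label{thm:hard}
For every $\epsilon>0$ there is an instance of SPS with i.i.d.\ weighted coverage valuations on which no static prices give a $(1/2+\epsilon)$-approximation. This holds for randomized prices and for every online tie-breaking rule. Moreover, each valuation in the instance is within a factor $1\pm\epsilon$ of an additive one.
\end{restatable}

\noindent Coverage valuations are submodular. So the mechanism of~\cite{FGL15} is optimal among static prices for submodular and for XOS buyers, whether the order is adversarial, random, or chosen by the seller. Additive valuations are gross substitutes, so an arbitrarily small perturbation separates Theorem~\ref{thm:gs} from Theorem~\ref{thm:hard}.

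To beat $1/2$ for submodular buyers, the prices must therefore change. Our last result, in Section~\ref{sec:xos}, shows that they need not react to any value or purchase.

\begin{restatable}{theorem}{XOSthm}\label{thm:xos}
For XOS buyers in a uniformly random order, there is a posted item price mechanism that gives a $(1-1/e)$-approximation under arbitrary tie-breaking. Its prices depend only on the set of buyers who have yet to arrive.
\end{restatable}

\noindent This extends the incentive-compatible guarantee of~\cite{EHKS18} from unit-demand to XOS buyers. No online algorithm does better for this class~\cite{EH26}. For i.i.d.\ buyers the prices follow a schedule that can be announced in advance.

\subsection{Our Techniques}

We split welfare into revenue and utility. Revenue is large if every item with a positive price is likely to be sold. Utility is large if every item is likely to be available at a random time. Both can hold only if items do not sell too early. For example, if an item sells at time $0$ with probability $1/2$ and otherwise never, then both probabilities are $1/2$.

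A price controls how likely an item is to sell, but it has no direct control over when. We show that under gross substitutes no such control is needed. Adding a buyer can only enlarge the set of sold items, and the buyers who arrive before time $t$ are a $t$-sample of all buyers. A classical inequality from reliability theory~\cite{BEM66} then shows that an item that survives to the end with probability $1/e$ survives to time $t$ with probability at least $e^{-t}$. Brouwer's theorem lets us tune all the survival probabilities at once.

For the impossibility result we build a market that \emph{freezes}. A typical buyer wants either a large random bundle, with a tiny surplus on each item, or a single item with a moderate surplus. She takes the bundle only while enough items remain. Whatever the prices are, sales come in a short burst and then almost stop. Each item thus goes to an ordinary buyer or waits for a rare buyer of high value, and it cannot serve both purposes.

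For Theorem~\ref{thm:xos} we price each item at its continuation value in a single-item problem. At these prices, a buyer who deviates from the seller's plan can only help.

\subsection{Related Work}

Fixed thresholds for a single item in random order are analyzed in~\cite{CFHOV17,EHKS18}, and Arnosti and Ma~\cite{AM22} treat several identical units. Balancing the probability of a sale against availability is the idea behind these results and behind the adversarial-order bounds of Chawla et al.~\cite{CDL24}. Correa et al.~\cite{CCFPW22} use Brouwer's theorem to find static item prices for buyers with small bundles. The inequality in Lemma~\ref{lem:thin} is a form of the closure theorem for increasing failure rate average distributions~\cite{BEM66,BS76}. Esfandiari and Hajiaghayi~\cite{EH26} apply the same principle to spans in matroids. For unit-demand buyers, our Lemma~\ref{lem:monotone} is the monotonicity argument of~\cite{EHKS18}.

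Static prices for known valuations are studied by Cohen-Addad et al.~\cite{CEFF16} and Ezra et al.~\cite{EFRS18}. Chawla et al.~\cite{CDHW25} and Huang~\cite{Huang26} study item pricing with many copies of each item and prove limits on static prices under worst-case orders. Roughgarden et al.~\cite{RTV17} show in offline models that guarantees for gross substitutes can fail under small perturbations. Every online allocation algorithm can be implemented with adaptive \emph{bundle} prices~\cite{BHKKO24}. Theorem~\ref{thm:xos} needs only item prices, and it follows the reduction to single-item problems of~\cite{Alaei14,CDHW25}.

Our results settle the optimal factors for static pricing, but they leave several questions open. The prices of Theorem~\ref{thm:gs} come from a fixed point, and we do not know how to compute them in polynomial time. We do not know whether prices that depend only on time give $1-1/e$ for non-identical XOS buyers. We also make no progress on the best factors of unrestricted algorithms for matroids~\cite{EH26} or for subadditive buyers~\cite{KMRS26}.

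\section{Our Approach using Thinning}\label{sec:approach}

Let $N$ be the set of buyers and $M$ the set of items. Valuations are monotone with $v(\emptyset)=0$, and their distributions have finite support. Following~\cite{EHKS18}, buyer $i$ arrives at an independent uniform time $T_i\in[0,1]$.

In the \emph{ex-ante relaxation}, buyer $i$ receives a random set $S_i^*$ that depends only on $v_i$ and on independent randomness. The only constraint is $\sum_i\Pr[j\in S_i^*]\le 1$ for every item $j$. Let $\LP$ be the maximum of $\sum_i\E[v_i(S_i^*)]$. Drawing $S_i^*$ from the law of buyer $i$'s optimal bundle given $v_i$ shows that $\LP\ge\E[\OPT]$.

To remove ties, we fix $\eta>0$ and give each buyer an independent uniform vector $\xi_i\in[0,1]^M$. In the \emph{perturbed market} with prices $p\ge0$, buyer $i$ takes the subset of unsold items that maximizes
\[
u_i(S)=v_i(S)-\sum_{j\in S}(p_j+\eta\,\xi_{ij}).
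\]
With probability one the $2^m$ values of $u_i$ are distinct. So for each set $R$ of unsold items there is a unique maximizer $D_i(R)\subseteq R$. At the end we let $\eta$ tend to $0$. We write $R_i$ for the set of items that are unsold when buyer $i$ arrives.

\begin{definition}[Steady prices]\label{def:steady}
Prices $p\ge0$ are \emph{steady} if in the perturbed market
\begin{subequations}
\begin{align}
\Pr[j\text{ is sold}]&\ge 1-1/e &&\text{for every item $j$ with $p_j>0$},\label{eq:sold}\\
\Pr[j\in R_i]&\ge 1-1/e &&\text{for every buyer $i$ and item $j$}.\label{eq:avail}
\end{align}
\end{subequations}
\end{definition}

\begin{example}[Single Item]
Choose the price so that the item stays unsold with probability $1/e$, and let $y_i$ be the probability that buyer $i$ would accept it. Then $\prod_i(1-y_i)=1/e$, and \eqref{eq:sold} holds. The item is unsold at time $t$ with probability $\prod_i(1-ty_i)\ge\prod_i(1-y_i)^t=e^{-t}$. Conditioning on $T_i=t$ only deletes a factor from the first product. Integrating over $t$ gives \eqref{eq:avail}. This is the argument of~\cite{EHKS18}.
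\end{example}

Steady prices give the desired approximation for all submodular buyers.

\begin{lemma}\label{lem:suffices}
If the valuations are submodular and $p$ is steady, then the perturbed market has expected welfare at least $(1-1/e)(\LP-\eta m)$.
\end{lemma}

\begin{proof}
Let $\Util=\sum_i u_i(D_i(R_i))$, and let $\Rev$ be the sum of $p_j$ over the sold items. The welfare is at least $\Rev+\Util$. By \eqref{eq:sold},
\begin{equation}\label{eq:rev}
\E[\Rev]\ge(1-1/e)\sum_j p_j .
\end{equation}

Next, fix a buyer $i$ and write $D=D_i(M)$. For $j\in D$, let $s_j$ be the marginal of $j$ under $u_i$ with respect to the items of $D$ that have smaller index. Put $s_j=0$ for $j\notin D$. Then $\sum_j s_j=u_i(D)$. Since $u_i$ is submodular and $D$ is optimal, $s_j\ge u_i(D)-u_i(D\setminus\{j\})\ge0$ for $j\in D$. The buyer may take $D\cap R_i$, so submodularity also gives
\[
u_i(D_i(R_i))\ \ge\ u_i(D\cap R_i)\ \ge\ \sum_j s_j\cdot\one_{j\in R_i}.
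\]
The numbers $s_j$ depend only on $(v_i,\xi_i)$, and $R_i$ is independent of $(v_i,\xi_i)$. Hence \eqref{eq:avail} implies
\begin{equation}\label{eq:util}
\E[\Util]\ge(1-1/e)\sum_i\E[u_i(D_i(M))].
\end{equation}

Finally, $v_i(S)\le u_i(D_i(M))+\sum_{j\in S}(p_j+\eta)$ for every set $S$. Applying this to an optimal ex-ante solution gives
\[
\LP\le\sum_i\E[u_i(D_i(M))]+\sum_j p_j+\eta m .
\]
Adding \eqref{eq:rev} and \eqref{eq:util} completes the proof.
\end{proof}

With many items, the survival probability is no longer a product over the buyers. The next lemma shows that monotonicity can replace the product structure. It is known~\cite{BEM66,BS76}, and we include its short proof. The symbol $\bot$ stands for an absent buyer.

\begin{lemma}[Thinning]\label{lem:thin}
Let $Z=(Z_1,\dots,Z_n)$ have independent coordinates. For $t\in(0,1]$, obtain $Z^{(t)}$ by replacing each coordinate by $\bot$ independently with probability $1-t$. Let $F$ take values in $[0,1]$, and suppose that replacing an argument by $\bot$ never decreases $F$. Then
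\[
\E\big[F(Z^{(t)})^t\big]\ \ge\ \big(\E[F(Z)]\big)^t .
\]
\end{lemma}

\begin{proof}
We use induction on $n$, and the case $n=0$ is trivial. Let $G(z)=\E[F(z,Z_2,\dots,Z_n)]$ and $a=G(\bot)$. Then $0\le G(z)\le a$ for all $z$, and we may assume $a>0$. Put $y=\E[G(Z_1)]/a$. We apply the induction hypothesis for each fixed value of the first argument and get
\[
\E\big[F(Z^{(t)})^t\big]\ \ge\ (1-t)\,a^t+t\,\E[G(Z_1)^t]\ \ge\ a^t(1-t+ty)\ \ge\ a^ty^t .
\]
The second inequality uses $x^t\ge x$ for $x\in[0,1]$, and the third is the weighted AM--GM inequality. Since $ay=\E[F(Z)]$, the lemma follows.
\end{proof}

\section{Static Prices for Gross Substitutes}\label{sec:gs}

A valuation $v$ is \emph{gross substitutes} if the following holds for all price vectors $0\le p\le p'$. If $D$ maximizes the utility at $p$, then some set that maximizes the utility at $p'$ contains every $j\in D$ with $p_j=p'_j$. Monotone gross substitutes valuations are submodular~\cite{GS99}. We restate our result.

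\GSthm*

Let $q_j(t)$ be the probability that item $j$ is unsold at time $t$ in the perturbed market. We first fix $q_j(1)$ for all items simultaneously.

\begin{lemma}\label{lem:fixed}
Let $P$ exceed $v(M)$ for every valuation $v$ in the supports. There are prices $p\in[0,P]^M$ such that $q_j(1)\ge1/e$ for every $j$, with equality whenever $p_j>0$.
\end{lemma}

\begin{proof}
Let $\sigma_j(p)=1-q_j(1)$ at prices $p$. For a fixed $p$, almost surely every buyer has strict preferences between all bundles, so the outcome is constant near $p$. By dominated convergence, $\sigma_j$ is continuous. Brouwer's theorem gives a fixed point $p$ of the map on $[0,P]^M$ defined by
\[
p_j\ \longmapsto\ \min\Big\{P,\ \max\big\{0,\ p_j+\sigma_j(p)-(1-1/e)\big\}\Big\}.
\]
An item with price $P$ is never bought, so the map would lower its price. Hence $p_j<P$ for all $j$. If $p_j>0$, the fixed point equation gives $\sigma_j(p)=1-1/e$. If $p_j=0$, it gives $\sigma_j(p)\le1-1/e$.
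\end{proof}

We next show that $q_j(1)$ bounds the availability of $j$ at all times and for all buyers.

\begin{lemma}\label{lem:survive}
For gross substitutes buyers, any prices $p\ge 0$, and all $i$, $j$, and $t\in(0,1]$,
\[
\Pr[j\in R_i\mid T_i=t]\ \ge\ q_j(t)\ \ge\ q_j(1)^t .
\]
\end{lemma}

\begin{proof}
Describe buyer $k$ by $Z_k=(v_k,\xi_k,U_k)$, where $U_k\in[0,1]$ is an independent uniform rank. We discard the null set of pairs $(v_k,\xi_k)$ that have ties. Let $F(z_1,\dots,z_n)$ indicate that $j$ remains unsold when the buyers with $z_k\ne\bot$ visit the market in increasing order of rank. By Lemma~\ref{lem:monotone} below, replacing an argument by $\bot$ never decreases $F$.

Each buyer arrives before time $t$ independently with probability $t$. Given that buyer $k$ does so, $T_k/t$ is uniform on $[0,1]$ and can serve as her rank. Therefore $q_j(t)=\E[F(Z^{(t)})]$. Since $F$ is an indicator, $F^t=F$, and Lemma~\ref{lem:thin} gives $q_j(t)\ge q_j(1)^t$.

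Conditioning on $T_i=t$ replaces the $i$th coordinate of $Z^{(t)}$ by $\bot$ and leaves the law of the other coordinates unchanged. This can only increase $F$, which proves the first inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gs}]
Fix $\eta>0$ and let $p^\eta$ be the prices of Lemma~\ref{lem:fixed}. They satisfy \eqref{eq:sold}. By Lemma~\ref{lem:survive}, they also satisfy
\[
\Pr[j\in R_i]\ge\int_0^1e^{-t}\,dt=1-1/e .
\]
So they are steady, and by Lemma~\ref{lem:suffices} the expected welfare is at least $(1-1/e)(\LP-\eta m)$.

It remains to remove the perturbation. Let $c^\eta(v,R)$ be the distribution of the bundle chosen by a buyer with valuation $v$ who finds the set $R$ unsold. It does not depend on her identity or her arrival time. Every bundle in its support maximizes $v(S)-\sum_{j\in S}p_j^\eta$ over $S\subseteq R$ up to an additive $\eta m$. Each vector $\xi_i$ is used for only one choice, so the expected welfare is a fixed polynomial in the finitely many entries of $c^\eta$.

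By compactness, $(p^\eta,c^\eta)$ converges to some $(p,c)$ along a sequence $\eta\to0$. Every bundle in the support of $c(v,R)$ maximizes the utility at $p$ exactly. Thus $c$ is a stationary tie-breaking rule for $p$. By continuity, its expected welfare is at least $(1-1/e)\,\LP\ge(1-1/e)\,\E[\OPT]$.
\end{proof}

We still owe the monotonicity lemma. It is the only step that needs more than submodularity.

\begin{lemma}\label{lem:monotone}
Fix the prices, the order of the buyers, and pairs $(v_k,\xi_k)$ without ties, where each $v_k$ is gross substitutes. Let $B\subseteq B'\subseteq N$. Every item that is sold when only the buyers in $B$ come is also sold when the buyers in $B'$ come.
\end{lemma}

\begin{proof}
Making an item unavailable to buyer $k$ has the same effect as raising its price above $v_k(M)$. Her demand is unique, so the gross substitutes property gives
\begin{equation}\label{eq:subst}
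D_k(R)\cap R'\subseteq D_k(R')\qquad\text{whenever }R'\subseteq R .
\end{equation}
Run the two markets side by side, and let $R$ and $R'$ be the unsold sets under $B$ and $B'$. We show that $R'\subseteq R$ at all times. This is true at the start. A buyer in $B'\setminus B$ only shrinks $R'$. For a buyer $k\in B$, take any $j\in R'\setminus D_k(R')$. By \eqref{eq:subst} we have $j\notin D_k(R)$, so $j\in R\setminus D_k(R)$.
\end{proof}

\section{Impossibility for IID Submodular Buyers}\label{sec:hard}

In this section we prove that Theorem~\ref{thm:gs} fails for submodular buyers as badly as possible.

\Hardthm*

Here an online tie-breaking rule may use the whole history, the current valuation, the time, and its own randomness. A randomized price vector is a mixture of fixed ones, so it suffices to consider a fixed vector $p$. Withholding an item corresponds to a very high price.

\subsection{The Instance}

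Fix a small constant $\rho\in(0,1/2)$ and let $n$ tend to infinity. All asymptotic notation is for fixed $\rho$ and is uniform over the prices and the tie-breaking rule. Set
\[
m=n^2,\qquad \Delta=n,\qquad \kappa=\rho/m .
\]
With probability $\rho/n$ a buyer is \emph{rich} and has the additive valuation $v(A)=|A|/\rho$. Otherwise she is \emph{regular}. A regular buyer draws a set $S\subseteq M$ that contains each item independently with probability $\rho$. Her valuation is $v_S(A)=|A|+\kappa\,g_S(A)$, where
\[
g_S(A)=
\begin{cases}
|A| & \text{if } A\subseteq S,\\
\Delta-(r-1)(|S|-\Delta) & \text{if } r:=|A\setminus S|\ge1 .
\end{cases}
\]

\begin{claim}\label{claim:coverage}
Each $v_S$ is a weighted coverage function, and $(1-\rho)|A|\le v_S(A)\le(1+\rho)|A|$.
\end{claim}

\begin{proof}
Let every item cover a private element. This element has weight $1$ if the item is in $S$, and weight $1-\kappa(|S|-\Delta)>0$ otherwise. For every $j\in S$, add one element of weight $\kappa$ that is covered by $j$ and by all items outside $S$. A set $A\subseteq S$ covers weight $|A|+\kappa|A|$. A set with $r\ge1$ items outside $S$ covers weight $|A|-\kappa r(|S|-\Delta)+\kappa|S|$. Both expressions equal $v_S(A)$. The bounds follow from $|g_S(A)|\le m|A|$.
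\end{proof}

Consider first the \emph{regular run}, in which all $n$ buyers are regular. Let $L_s$ be the set of items left after $s$ arrivals in this run. Put $\ell=\lceil(2/\rho)\ln m\rceil$ and $\tau=2\ell$, so $\tau=o(n)$. The next lemma says that the market freezes after $\tau$ arrivals.

\begin{lemma}\label{lem:freeze}
For all prices and all online tie-breaking rules, $\E\big[|L_\tau|-|L_n|\big]\le(2\rho+o(1))\,m$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
A rich buyer exists with probability at least $1-e^{-\rho}\ge\rho-\rho^2/2$, and then $\OPT\ge m/\rho$. With probability at least $1-\rho$ there is none, and then $\OPT\ge(1-\rho)m$ by Claim~\ref{claim:coverage}. Hence
\[
\E[\OPT]\ge(2-3\rho)\,m .
\]

Couple the actual run with the regular run by drawing, for each position, a set $S$ and an independent coin that decides whether the buyer is rich. The two runs agree until the first rich buyer arrives, and the regular run is independent of the coins.

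If there is no rich buyer, the regular buyers get value at most $(1+\rho)(m-|L_n|)$. Otherwise, which has probability at most $\rho$, they get at most $(1+\rho)m$. Their expected value is therefore at most $m-\E|L_n|+3\rho m$.

The first rich buyer is in position $s$ with probability at most $\rho/n$. In that case all rich buyers together get value at most $|L_{s-1}|/\rho$. Their expected value is therefore at most
\[
\frac1n\sum_{s=1}^n\E|L_{s-1}|\ \le\ \frac{\tau}{n}\,m+\E|L_\tau| .
\]

Adding the two bounds and using Lemma~\ref{lem:freeze} gives $\E[\Alg]\le(1+5\rho+o(1))\,m$. The theorem follows by taking $\rho$ small and then $n$ large.
\end{proof}

\subsection{The Market Freezes}

We now prove Lemma~\ref{lem:freeze}. Write each price as $p_j=1+\kappa\pi_j$. A regular buyer then maximizes
\begin{equation}\label{eq:noise}
g_S(A)-\sum_{j\in A}\pi_j .
\end{equation}
Call item $j$ \emph{cheap} if $\pi_j\le1$. Give it the weight $w_j=\min\{1,\max\{0,1-\pi_j\}\}$, and write $w(R)=\sum_{j\in R}w_j$.

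Consider a buyer who finds the set $R$ unsold, and let $C\subseteq R$ be its cheap items. Put
\[
\mu=\rho\,w(R),\qquad X=w(R\cap S),\qquad \delta=\rho/8 .
\]
We call the buyer \emph{typical} if
\begin{itemize}
\item[(a)] $\rho m/2\le|S|\le2\rho m$,
\item[(b)] $|X-\mu|\le\delta\max\{\mu,\Delta\}$, and
\item[(c)] $|C|<\Delta$ or $C\not\subseteq S$.
\end{itemize}
Her set $S$ is independent of $R$. Given $R$, the variable $X$ is a sum of independent $[0,1]$-valued variables with total mean $\mu$. By Chernoff bounds, (a) fails with probability at most $2e^{-\rho m/12}$ and (b) with probability at most $2e^{-\delta^2\Delta/3}$. Condition (c) fails with probability at most $\rho^\Delta$. So with probability $1-o(1)$ all $n$ buyers are typical.

\begin{claim}\label{claim:choice}
Let $n$ be large. Suppose a buyer is typical and $\pi_j\ge0$ for all $j\in R$. Then every set $A\subseteq R$ that maximizes \eqref{eq:noise} is of one of two kinds.
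\begin{enumerate}
\item A \emph{bundle purchase}. Here $A\subseteq S$, all items of $A$ are cheap, and $w(A)=X$. If $|C|\ge\Delta$, this requires $X\ge\Delta-1$.
\item A \emph{small purchase}. Here $A$ has exactly one item outside $S$, and all its other items have $\pi_j=0$. This requires $X\le\Delta$.
\end{enumerate}
\end{claim}

\begin{proof}
For $A\subseteq S$, the objective \eqref{eq:noise} equals $\sum_{j\in A}(1-\pi_j)$. Its maximum over such sets is $X$. A maximizer contains every item of $R\cap S$ with $\pi_j<1$ and no item with $\pi_j>1$.

For $A\not\subseteq S$, the objective equals $\Delta-(r-1)(|S|-\Delta)-\sum_{j\in A}\pi_j$. By (a) we have $|S|>\Delta$, so this is at most $\Delta$. It strictly increases if we drop a second item outside $S$, or an item in $S$ with $\pi_j>0$.

Finally, if $|C|\ge\Delta$, then by (c) there is a cheap item outside $S$. Buying this item alone gives at least $\Delta-1$.
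\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:freeze}]
We divide the run into three phases.

\emph{The first $\ell$ buyers.} Adding an item $j\in S$ never decreases $g_S$. So an unsold item with $\pi_j<0$ is bought by the first buyer whose set $S$ contains it. The probability that some such item survives $\ell$ buyers is at most $m(1-\rho)^\ell\le1/m$. From now on we assume that none survives and that all buyers are typical. The failure of this assumption adds only $o(m)$ to the expectation. Claim~\ref{claim:choice} now applies to all later buyers.

\emph{The next $\ell$ buyers.} Suppose that a buyer finds $\mu>\Delta/(1-\delta)$. By (b), $X\ge(1-\delta)\mu>\Delta$. She therefore makes a bundle purchase, which removes weight $X\ge\rho\,w(R)/2$. This cannot happen $\ell$ times in a row and still leave $\mu>\Delta/(1-\delta)$, because $m(1-\rho/2)^\ell\le1$. Since $\mu$ never increases, every buyer after the first $\tau$ finds
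\begin{equation}\label{eq:low}
\mu\le\frac{\Delta}{1-\delta}\le(1+\rho/4)\,\Delta .
\end{equation}

\emph{The remaining buyers.} We show that at most one of them makes a bundle purchase while $|C|\ge\Delta$. Such a purchase removes weight at least $\Delta-1$. By \eqref{eq:low}, every later buyer finds
\[
\mu\le(1+\rho/4)\Delta-\rho(\Delta-1)=(1-3\rho/4)\Delta+\rho .
\]
For large $n$ this is below $\Delta$, so (b) gives $X\le(1-5\rho/8)\Delta+\rho<\Delta-1$. By Claim~\ref{claim:choice}, there is no second bundle purchase while $|C|\ge\Delta$.

We can now count the items sold to the remaining buyers.
\begin{itemize}
\item The one bundle purchase with $|C|\ge\Delta$ has at most $2\rho m$ items, by (a).
\item Bundle purchases with $|C|<\Delta$ contain only cheap items, so they have fewer than $\Delta$ items in total.
\item Small purchases contain at most $n$ items outside the buyers' sets $S$.
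\item Every other item in a small purchase has $\pi_j=0$ and hence weight $1$. By \eqref{eq:low}, there are at most $2\Delta/\rho$ such items.
\end{itemize}
Thus $|L_\tau|-|L_n|\le2\rho m+O(n)$, and the lemma follows since $m=n^2$.
\end{proof}

\section{Item Prices for XOS Combinatorial Auctions}\label{sec:xos}

We finish by showing how the factor $1-1/e$ can be recovered with prices that change.

\XOSthm*

Fix an optimal ex-ante solution $(S_i^*)_{i\in N}$. Since $v_i$ is XOS, there is an additive function that is bounded by $v_i$ and agrees with it on $S_i^*$. This gives random \emph{bids} $b_{ij}\ge0$, with $b_{ij}=0$ for $j\notin S_i^*$, such that
\begin{equation}\label{eq:bids}
\sum_{j\in A}b_{ij}\le v_i(A)\ \text{ for all }A,\qquad
\sum_{i,j}\E[b_{ij}]=\LP,\qquad
\sum_i\Pr[b_{ij}>0]\le1\ \text{ for all }j .
\end{equation}
The bids of different buyers are independent. We use only their distributions, and no buyer ever reports one.

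For each item $j$ we choose a threshold $\theta_j\ge0$ and a probability $\lambda_j$. A bid \emph{passes} if it exceeds $\theta_j$, or if it equals $\theta_j$ and an independent coin of bias $\lambda_j$ succeeds. Let $y_{ij}$ be the probability that $b_{ij}$ passes, and let $\beta_{ij}=\E[b_{ij}\cdot\one_{b_{ij}\text{ passes}}]$. As we lower the threshold and vary the coin, $\prod_i(1-y_{ij})$ takes every value in $[0,1]$. We choose $\theta_j$ and $\lambda_j$ so that it equals $1/e$.

\begin{definition}
For $U\subseteq N$, the \emph{continuation value} $\varphi_j(U)$ is the expected value of the first passing bid for item $j$ when the buyers of $U$ arrive in random order. The value is $0$ if no bid passes. That is,
\[
\varphi_j(U)=\sum_{i\in U}\beta_{ij}\int_0^1\prod_{k\in U\setminus\{i\}}(1-t\,y_{kj})\,dt .
\]
\end{definition}

When a buyer arrives and $U$ is the set of buyers who will come after her, we offer every unsold item $j$ at price $\varphi_j(U)$. She buys any bundle that maximizes her utility. The mechanism is incentive-compatible because her prices do not depend on anything she does. Theorem~\ref{thm:xos} follows from \eqref{eq:bids}, Lemma~\ref{lem:potential} with $R=M$ and $U=N$, and Claim~\ref{claim:single}.

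\begin{lemma}\label{lem:potential}
Suppose that, after some history, the items in $R$ are unsold and the buyers in $U$ have yet to arrive. Then the expected future welfare is at least $\sum_{j\in R}\varphi_j(U)$.
\end{lemma}

\begin{proof}
We use induction on $|U|$, and the case $U=\emptyset$ is trivial. Suppose the next buyer is $i$. Write $U'=U\setminus\{i\}$, and let $A$ be her purchase. By the induction hypothesis, the expected future welfare is at least
\begin{equation}\label{eq:step}
\E\Big[v_i(A)-\sum_{j\in A}\varphi_j(U')\Big]+\sum_{j\in R}\varphi_j(U').
\end{equation}
The first term is her expected utility. She could have bought the set $\{j\in R: b_{ij}>\varphi_j(U')\}$. By \eqref{eq:bids}, the first term is therefore at least
\[
\sum_{j\in R}\E\big[(b_{ij}-\varphi_j(U'))^+\big]\ \ge\ \sum_{j\in R}\big(\beta_{ij}-y_{ij}\,\varphi_j(U')\big).
\]
So \eqref{eq:step} is at least $\sum_{j\in R}\big(\beta_{ij}+(1-y_{ij})\varphi_j(U')\big)$. Now average over the uniformly random next buyer $i\in U$. Conditioning on the first arrival in the definition of $\varphi_j$ gives
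\[
\varphi_j(U)=\frac1{|U|}\sum_{i\in U}\Big(\beta_{ij}+(1-y_{ij})\,\varphi_j(U\setminus\{i\})\Big),
\]
which completes the induction.
\end{proof}

\begin{claim}\label{claim:single}
For every item $j$, we have $\varphi_j(N)\ge(1-1/e)\sum_i\E[b_{ij}]$.
\end{claim}

\begin{proof}
This is the single-item calculation of~\cite{EHKS18}. Let $I_i=\int_0^1\prod_{k\ne i}(1-t\,y_{kj})\,dt$. Since $1-ty\ge(1-y)^t$, we have $I_i\ge\int_0^1e^{-t}\,dt=1-1/e$. Also, $\sum_i y_{ij}I_i$ is the probability that some bid passes, which is $1-1/e$. Using $\beta_{ij}=\theta_jy_{ij}+\E[(b_{ij}-\theta_j)^+]$, we get
\[
\varphi_j(N)=\sum_i\beta_{ij}I_i\ \ge\ (1-1/e)\Big(\theta_j+\sum_i\E[(b_{ij}-\theta_j)^+]\Big).
\]
Finally, $b_{ij}\le\theta_j\one_{b_{ij}>0}+(b_{ij}-\theta_j)^+$. By \eqref{eq:bids}, the last bracket is at least $\sum_i\E[b_{ij}]$.
\end{proof}

For i.i.d.\ buyers we may take the ex-ante solution to be symmetric, and then $\varphi_j(U)$ depends only on $|U|$. In particular, on the instance of Section~\ref{sec:hard}, a price schedule fixed in advance gives $1-1/e$, while every fixed price vector gives at most $1/2+\epsilon$.

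\end{document}
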